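\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\bw}{\bar{\omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
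\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{71 orbifolds of the Moonshine module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every holomorphic vertex operator algebra of central charge 24 with nonzero weight one space is an orbifold of the Monster vertex operator algebra $V^\natural$ by a solvable subgroup of the Monster, and that the only other orbifold of this kind is $V^\natural$ itself. Thus solvable subgroups produce all 71 entries of Schellekens's list, where cyclic subgroups produce two. We also show that 2-subgroups produce exactly the 57 entries whose levels are powers of 2. As a consequence, the subalgebra of $V^\natural$ fixed by the Monster embeds conformally in all 71 algebras.
\end{abstract}

\maketitle

\tableofcontents

\subsection{Introduction}

In this paper, we determine the orbifolds of the Moonshine module $V^\natural$ \cite{FLM88} by solvable subgroups of the Monster $\bM$. The answer for cyclic subgroups was predicted by Tuite \cite{T93}. Paquette, Persson and Volpato \cite{PPV17} showed that the orbifold by a Fricke element is again $V^\natural$. Carnahan \cite{C17} showed that the orbifold by a non-Fricke element is the Leech lattice vertex operator algebra $V_\Lambda$, and obtained 51 constructions of $V^\natural$ by reversing these orbifolds. Cyclic subgroups therefore reach two of the 71 known holomorphic vertex operator algebras of central charge 24. We prove the following (Theorem \ref{thm:main}):
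\begin{enumerate}
\item Each of the 71 algebras is an orbifold of $V^\natural$ by a solvable subgroup of $\bM$.
\item Solvable subgroups of $\bM$ yield no other orbifolds.
\item The orbifolds by 2-subgroups are the 57 algebras in which every level is a power of 2.
\end{enumerate}
Most of the work is in the first claim. The second follows from the cyclic case by induction.

The 70 algebras with nonzero weight one space are known to be cyclic orbifolds of $V_\Lambda$ \cite{MS23, ELMS}, so each can be reached from $V^\natural$ in two steps. In general, these steps do not combine into an orbifold by one group, because the automorphism of $V_\Lambda$ used in the second step need not normalize any cyclic group dual to a first step. The closest earlier result in the direction of our first claim is implicit in the theory of Virasoro frames. Combining the work of Betsumiya and Munemasa \cite{BM12}, Harada, Lam and Munemasa \cite{HLM}, and Lam and Shimakura \cite{LS15}, one finds that 53 of the 71 algebras are orbifolds of $V^\natural$ by elementary abelian 2-groups. For the Niemeier lattices, the underlying idea goes back to the embeddings $\sqrt{2}N \subset \Lambda$ of \cite{DLMN}. We recall this argument in section \ref{sect:frames}. Our contribution is the other 18 cases, which include every algebra with a level divisible by an odd prime.

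To treat an algebra $W$, we find a conformal subalgebra that $W$ shares with $V^\natural$, and that is the fixed-point subalgebra of a subgroup of $\bM$. We have three sources of such subalgebras: a particular Virasoro frame of $V^\natural$, commuting ``clock and shift'' automorphisms, and the complex Leech lattice. Several individual orbifold steps below are known. In particular, we use Miyamoto's construction of $E_{6,3}G_{2,1}^3$ \cite{M13}, the relation between $F_{4,6}A_{2,2}$ and $A_{8,3}A_{2,1}^2$ found by Lam and Lin \cite{LL}, and the reverse orbifolds of \cite{LS17, ELMS}. The algebras $C_{5,3}G_{2,2}A_{1,1}$ and $E_{6,4}C_{2,1}A_{2,1}$ were first constructed as lattice orbifolds in \cite{vEMS}. The new point in each case is the compatibility with a subgroup of $\bM$. All of our computations can be checked by hand.

We do not prove the second claim for non-solvable subgroups. An orbifold outside our list would be a counterexample to the uniqueness conjecture of \cite{FLM88}.

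\subsection{Overview}

In section \ref{sect:defs}, we fix our notion of orbifold and collect the results we need.
In section \ref{sect:frames}, we treat the 56 framed algebras.
In section \ref{sect:permute}, we obtain three more algebras from automorphisms that permute a frame.
In section \ref{sect:clock}, we obtain nine more from clock and shift matrices.
In section \ref{sect:complex}, we obtain the last three from the complex Leech lattice.
In section \ref{sect:main}, we assemble the classification.
In section \ref{sect:appendix}, we tabulate the non-framed cases, and the parts of Schellekens's list that we use most.

\section{Orbifolds by finite groups} \label{sect:defs}

Our holomorphic vertex operator algebras are always simple, rational, $C_2$-cofinite, of CFT type, and of central charge 24. The weight one Lie algebra of such an algebra is zero, abelian of dimension 24, or one of 69 semisimple algebras, and its dimension is divisible by 12 \cite{S93, vEMS}. When it is nonzero, it determines the vertex operator algebra (see \cite{LS19, MS24}), and we use it as a name. The symbol $X_{n,k}$ denotes type $X_n$ at level $k$. By ``the 71 algebras'' we mean these 70 together with $V^\natural$. We write $\omega$ for a primitive cube root of unity in $\bC$ or in $\bF_4$.

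\begin{defn}
Let $G$ be a subgroup of $\bM$. A holomorphic vertex operator algebra $W$ is an orbifold of $V^\natural$ by $G$ if it has a conformal subalgebra isomorphic to $(V^\natural)^G$. We call $W$ a solvable orbifold if this holds for some solvable $G$.
\end{defn}

\begin{rem}
By \cite{DNR, DS17}, these are the usual orbifolds $\bigoplus_{[h]} V^\natural(h)^{C_H(h)}$, where $H$ is an anomaly-free subgroup of $G$, and any choice of discrete torsion is allowed. Subgroups of solvable groups are solvable, and likewise for 2-groups, so the passage to $H$ does not affect our results. We will not use this description.
\end{rem}

We need the following facts.
\begin{itemize}
\item[(O1)] \cite{DLM97, vEMS} If $V$ is holomorphic and $g$ has order $n$, then the weights of the irreducible twisted module $V(g)$ fill $n$ classes modulo $\bZ$, and lie in $\frac{t}{n^2} + \frac{1}{n}\bZ$ for some integer $t$. We call $g$ anomaly-free if they lie in $\frac1n\bZ$. In that case there is a holomorphic orbifold $V/g$, with an automorphism $g^*$ such that $(V/g)^{g^*} = V^g$ and $(V/g)/g^* \cong V$. An automorphism $x$ normalizing $\langle g \rangle$ acts on $V^g$, and this action lifts to $V/g$, uniquely up to powers of $g^*$. The lifts centralize (resp.\ invert) $g^*$ if $x$ centralizes (resp.\ inverts) $g$. Here and below, lifts exist because simple current extensions are unique \cite{DM04}.
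\item[(O2)] \cite{CM16, DRX} If $G$ is a finite solvable group of automorphisms of a strongly rational vertex operator algebra $V$, then $V^G$ is strongly rational. Each irreducible $V^G$-module occurs in a $g$-twisted $V$-module, for $g$ in exactly one conjugacy class of $G$.
\item[(O3)] \cite{vEMS2} If $g$ is anomaly-free of order $p \in \{2,3,5\}$, then
\[ \dim V_1 + \dim (V/g)_1 = 24 + (p+1)\dim V_1^g - R. \]
Here $R \geq 0$, and $R = 0$ if the nontrivial twisted modules have no weights below 1. If $p = 2$, then $R = 24 \dim V(g)_{1/2}$.
\item[(O4)] \cite{Li96, H17} Let $\fh$ be a Cartan subalgebra of $V_1$, and write $\mathbf{e}(x) = \exp(2\pi i x_0)$ for $x \in \fh$. The $x$ with $\mathbf{e}(x) = 1$ form an even lattice $L$, whose dual $L^*$ is the set of $\fh$-charges in $V$, and $V$ contains $V_L$. The $\mathbf{e}(x)$-twisted module is obtained from $V$ by giving a vector of weight $m$ and charge $\lambda$ the weight $m + (x,\lambda) + (x,x)/2$ and the charge $\lambda + x$. In particular, if $\mathbf{e}(x)$ has order $n$, then it is anomaly-free if and only if $n(x,x) \in 2\bZ$.
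\end{itemize}
The construction in (O1) requires the nontrivial twisted modules to have positive weights. This holds for inner automorphisms by (O4), and for $V^\natural$ by Theorem 2.2.9 of \cite{GM4}. By (O2), it then holds whenever $V^g$ contains $(V^\natural)^G$ for a solvable $G$. This covers every case we meet.

\begin{lem} \label{lem:leech}
Let $\hat{\sigma} \in \Aut V_\Lambda$ lift an element of $Co_0$ with Frame shape $2^{24}/1^{24}$, $3^{12}/1^{12}$, $5^6/1^6$, $7^4/1^4$, or $9^3/1^3$. Let $H$ be a finite subgroup of $\Aut V_\Lambda$ in which $\langle \hat\sigma \rangle$ is normal. Then $V_\Lambda^H \cong (V^\natural)^G$, where $G$ is an extension of $H/\langle \hat\sigma \rangle$ by $\langle \hat\sigma^* \rangle$.
\end{lem}
\begin{proof}
We have $V_\Lambda/\hat\sigma \cong V^\natural$ by the main theorem of \cite{C17}. Let $G$ consist of all lifts of elements of $H$, as in (O1).
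\end{proof}

\begin{lem} \label{lem:chain}
Let $G \subset \bM$ be solvable, let $G_1$ be a normal subgroup of prime index $p$, and let $W$ be an orbifold of $V^\natural$ by $G$. Then either $W$ is an orbifold by $G_1$, or $W/t$ is an orbifold by $G_1$ for some anomaly-free automorphism $t$ of order $p$.
\end{lem}
\begin{proof}
The algebra $(V^\natural)^{G_1}$ is a simple current extension $\bigoplus_{i=0}^{p-1} S^i$ of $(V^\natural)^G$. Monodromy with $S$ defines an automorphism $t$ of $W$ with $t^p = 1$, and $S \boxtimes W$ is an irreducible $t$-twisted module containing $S$ (see \cite{CKM}). If $t = 1$, then $S \boxtimes W \cong W$, so $W$ contains each $S^i$. Otherwise, $t$ is anomaly-free because $S$ has integer weights, and $W/t$ contains each $S^i$. In both cases, the $S^i$ span a subalgebra isomorphic to $(V^\natural)^{G_1}$, by the uniqueness of simple current extensions.
\end{proof}

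\section{Virasoro frames} \label{sect:frames}

Let $F \cong V_{D_{24}}$ be the even part of the algebra of 48 free fermions, with its action of $O(48)$. We identify a binary word $\alpha$ of length 48 with its support, and write $|\alpha|$ for its weight, $\alpha\beta$ for the coordinatewise product, and $\ep_\alpha \in O(48)$ for the corresponding sign change. If $E$ is a code containing the all-ones word $\one$, then the fixed-point subalgebra $F^E$ is the code vertex operator algebra of $E^\perp$. We write $E \cdot E$ for the span of the products of words in $E$.

We recall some facts from \cite{DGH98, M98, LY08} and section 3 of \cite{LS15}.
\begin{itemize}
\item[(F1)] A holomorphic framed algebra is a simple current extension $W = \bigoplus_{\beta \in E} W^\beta$ of $W^0 = F^E$. The $\frac1{16}$-code $E$ contains $\one$ and is triply even, i.e., all weights are divisible by 8. Every such code occurs.
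\item[(F2)] The set $\cE(E)$ of these extensions is a torsor under the space $\cQ_E$ of symmetric bilinear forms $f$ on $E$ satisfying $f(\beta,\beta) = f(\beta,\one)$. This space has dimension $1 + \binom{\dim E}{2}$. The form $f$ acts by fusing $W^\beta$ with the module attached to the coset of $E^\perp$ that gives the functional $f(\beta,\cdot)$. The sign change $\ep_\alpha$ acts as the form $(\beta,\beta') \mapsto |\alpha\beta\beta'| \bmod 2$.
\item[(F3)] The sign change $\ep_\xi$ lifts to $W$ if and only if $\xi \in (E\cdot E)^\perp$. The square of a lift acts on $W^\beta$ by $(-1)^{|\xi\beta|/2}$.
\item[(F4)] Divide the coordinates into classes on which all words of $E$ are constant. Then $W^0_1$ is the sum of the algebras $\fso(m)$ attached to these classes. If $|\beta| > 16$, then $W^\beta_1 = 0$. If $|\beta| = 16$, then $\dim W^\beta_1$ is $0$ or $2^{8-k}$, where $k$ is the dimension of the restriction of $E$ to $\beta$. It is nonzero if $0$ and $\one + \beta$ are the only words of $E$ disjoint from $\beta$.
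\end{itemize}

We index the coordinates by $\Omega = \bF_2^4 \times \{1,2,3\}$, so that a word is a triple of functions on $\bF_2^4$. We call the three copies of $\bF_2^4$ blocks. Let $D$ be the 7-dimensional code of triples $(a + c_1, a+c_2, a+c_3)$, with $a$ linear and each $c_i$ constant. It is the $\frac1{16}$-code of a frame of $V^\natural$ \cite{DGH98, HLM}. The code $D \cdot D$ is spanned by the affine functions on single blocks and the triples $(f,f,f)$ with $f$ quadratic. Its dual is therefore the 27-dimensional code
\[ P = \{ (f_1,f_2,f_3) : \deg f_i \leq 2, \ \deg(f_1+f_2+f_3) \leq 1 \}. \]
By (F3), the lifts to $V^\natural$ of the $\ep_\xi$ with $\xi \in P$ form a 2-group $G_0 \subset \bM$, the pointwise stabilizer of the frame, and
\begin{equation} \label{eq:frame}
(V^\natural)^{G_0} = F^P.
\end{equation}

Betsumiya and Munemasa \cite{BM12} showed that a maximal triply even code of length 48 is either a direct sum of extended doublings of doubly even self-dual codes, or an exceptional code $D^{ex}$. The coordinates of $D^{ex}$ are the 45 edges of the complete graph on ten vertices, together with three extra points. It is spanned by $\one$ and the cuts defined by even sets of vertices. Since $D^{ex}$ does not separate the three extra points, it is not contained in the $\frac1{16}$-code of any frame of $V^\natural$. However, we have the following.

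\begin{prop} \label{prop:exceptional}
The code $D^{ex}$ is equivalent to a subcode of $P$.
\end{prop}
\begin{proof}
Let $t_1,t_2,t_3$ be the nonzero vectors in $\bF_2^2$, and let $e_1,e_2,e_3$ be the standard basis of $\bF_4^3$. We take the ten vertices to be $0$ and the vectors $(ue_i, t_i)$, $u \in \bF_4^\times$, in $U = \bF_4^3 \oplus \bF_2^2$. They span $U$ and sum to zero, so the supports of linear functions on $U$ are precisely the even sets of vertices that avoid $0$. Label each edge by the sum of its ends, and label the extra points by $0$. Then $D^{ex}$ is the code of affine functions of the labels. The labels of the edges are
\[ (ue_i, 0), \qquad (ue_k, t_k), \qquad (ue_i + ve_j, t_k), \qquad u,v \in \bF_4^\times, \quad \{i,j,k\} = \{1,2,3\}. \]
Define $\varphi: \bF_2^2 \times \bF_2^2 \to \bF_4^3$ by the following table of values $\varphi(t,r)$.
\[ \begin{array}{c|cccc}
 & r = 0 & r = t_1 & r = t_2 & r = t_3 \\ \hline
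t = 0 & (0,0,1) & (0,0,0) & (0,1,0) & (1,0,0) \\
t = t_1 & (1,0,0) & (0,\bw,1) & (0,1,\bw) & (0,\bw,\bw) \\
t = t_2 & (0,1,0) & (\bw,0,1) & (\bw,0,\bw) & (1,0,\bw) \\
t = t_3 & (0,0,1) & (\omega,\omega,0) & (\omega,1,0) & (1,\omega,0)
\end{array} \]
Each row sums to $(1,1,1)$, and each column sums to $(1,1,0)$. Thus $\varphi$ is orthogonal to all affine functions on $\bF_2^4$, so it has degree at most 2.

Index the blocks by $u \in \bF_4^\times$, and give the point $(t,r)$ of block $u$ the label $(u\varphi(t,r), t)$. By inspection, every edge label occurs once, and $0$ occurs three times. An affine function of the label is quadratic on each block. Its sum over the three blocks is affine, because $1 + \omega + \bw = 0$.
\end{proof}

\begin{cor} \label{cor:framed}
Each of the 56 holomorphic framed algebras is an orbifold of $V^\natural$ by a 2-group.
\end{cor}
\begin{proof}
The count is the main theorem of \cite{LS15}. Let $W$ have $\frac1{16}$-code $E$, and let $E'$ be a maximal triply even code containing $E$, so that $W \supset F^{E'}$. If $E'$ is a sum of extended doublings, then it is the $\frac1{16}$-code of a frame of $V^\natural$ by \cite{HLM}. Then $F^{E'}$ is the subalgebra of $V^\natural$ fixed by the character group of $E'$. If $E' = D^{ex}$, then $W$ contains $F^P$ by Proposition \ref{prop:exceptional}, and we apply \eqref{eq:frame}.
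\end{proof}

\section{Automorphisms that permute a frame} \label{sect:permute}

The group $GL_4(\bF_2)$ acts on $\Omega$, and hence on $F$ by permutation matrices. It preserves $D$ and $P$.

\begin{lem} \label{lem:odd}
Let $g \in GL_4(\bF_2)$ have order $p \in \{3,5\}$ and fix no nonzero vector. Let $E \subset P$ be a $g$-invariant triply even code containing $\one$. Then $g$ lifts to an automorphism $\tilde{g}$ of order $p$ of some $W \in \cE(E)$. This lift is anomaly-free, $W/\tilde g$ is a solvable orbifold, and (O3) holds with $R = 0$.
\end{lem}
\begin{proof}
By (F2), the order of $\cE(E)$ is a power of 2. Hence $g$ fixes some $W \in \cE(E)$ and lifts to it, and we may choose a lift of order $p$.

The set $\cE(D)$ has $2^{22}$ elements, and the sign changes act on it with stabilizer $P$. They therefore have two orbits, each of size $2^{21}$. Since $g$ has odd order, it preserves each orbit and fixes a point in each. In particular, it lifts to an extension isomorphic to $V^\natural$. Thus $F^{\langle P, g \rangle} \cong (V^\natural)^G$, where $G$ is an extension of $\langle g \rangle$ by $G_0$. This algebra is contained in $W^{\tilde g}$.

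Each nontrivial power of $g$ has $45/p$ cycles of length $p$ on the frame. By \cite{BDM}, the weights of the corresponding twisted module lie in $\frac{45}{p}\cdot\frac{p^2-1}{48p} + \frac{1}{16p}\bZ_{\geq 0}$. This set is $\frac56 + \frac1{48}\bZ_{\geq 0}$ for $p = 3$, and $\frac9{10} + \frac1{80}\bZ_{\geq 0}$ for $p = 5$. The weights also lie in $p^{-2}\bZ$. Hence they lie in $p^{-1}\bZ$, and are at least 1.
\end{proof}

\begin{prop} \label{prop:D}
The algebras $D_{7,3}A_{3,1}G_{2,1}$ and $D_{6,5}A_{1,1}^2$ are solvable orbifolds.
\end{prop}
\begin{proof}
First, identify $\bF_2^4$ with $\bF_4^2$, and let $g$ be multiplication by $\omega$. Let $E \subset D$ be spanned by $\one$ and the words $(x_1,x_2,i) \mapsto \Tr(ax_1)$ for $a \in \bF_4$. Every word other than $0$ and $\one$ has weight 24, so $W_1 = \fso(12)^4$ has dimension 264. The element $g$ permutes three of the factors, and has cycle type $1^33^3$ on the coordinates of the fourth. The fixed-point algebra is $D_{6,3} \oplus \fso(6) \oplus \fgl(3)$, of dimension 90. Thus $(W/\tilde g)_1$ has dimension $24 + 360 - 264 = 120$ and contains $D_6$, so it is $D_{7,3}A_{3,1}G_{2,1}$.

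Next, identify $\bF_2^4$ with $\bF_{16}$, let $\mu_5$ be the group of fifth roots of unity, and let $g$ be multiplication by a generator of $\mu_5$. Label the point $x$ in blocks $1,2,3$ by $x + x^6$, $\omega x^6$, and $\bw x^6$, respectively. These maps are quadratic and $g$-equivariant, and their sum is $x$. So the code $E$ spanned by $\one$ and the words $\beta_a = \Tr(a \cdot \text{label})$, $a \in \bF_{16}$, is a $g$-invariant subcode of $P$.

The label $0$ occurs eight times, and each element of $\omega\mu_5 \cup \bw\mu_5$ occurs four times. The cosets $\mu_5$, $\omega\mu_5$, $\bw\mu_5$ contain $4$, $2$, $2$ elements of trace 1. Hence $\beta_a$ has weight 16 for $a \in \mu_5$, and weight 24 for the other nonzero $a$. The labels in the support of $\beta_1$ are the four primitive elements of trace 1, which form a basis of $\bF_{16}$. By (F4), each of the five words of weight 16 contributes a space of dimension 16.

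Thus $W_1$ has dimension 168 and contains $\fso(8) \oplus \fso(4)^{10}$, so $W_1 = D_{4,1}^6$. Since $g$ permutes the twenty copies of $A_1$ in 5-cycles, it permutes five copies of $D_4$ cyclically. It has cycle type $1^35$ on the coordinates of $\fso(8)$. The fixed-point algebra is $D_{4,5} \oplus \fso(4) \oplus \bC^2$, of dimension 36. Thus $(W/\tilde g)_1$ has dimension $24 + 216 - 168 = 72$ and contains $D_4$ at level 5, so it is $D_{6,5}A_{1,1}^2$.
\end{proof}

For the next case we need an element of even order. Write points of $\bF_2^4$ as $(u,\tau) \in \bF_2^3 \times \bF_2$, and call each pair $\{(u,0,i),(u,1,i)\}$ a plane. Let $\delta$ be the union of the two planes with $u = 0$ in blocks 2 and 3. Let $J \in SO(48)$ rotate each of the eight planes of block 1 by a right angle, in either direction, and fix the other coordinates.

\begin{lem} \label{lem:rotation}
We have $F^{\langle P, J\ep_\delta \rangle} \cong (V^\natural)^G$ for a 2-group $G \subset \bM$.
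\end{lem}
\begin{proof}
The frame with code $D$ comes from a realization $2\bZ^{24} \subset \Lambda \subset \frac12\bZ^{24}$ \cite{DGH98, HLM}. Here the coordinates are indexed by the planes, and the residue code $C = 2\Lambda \bmod 2$ consists of the words of $D$ that do not depend on $\tau$. The torus of $\Aut V_\Lambda$ acts on $V_{\Lambda \cap \bZ^{24}} \subset F$ by rotations of the planes, and $F^D = V_{\Lambda \cap \bZ^{24}}^+$.

Choose $\lambda \in \Lambda$ whose non-integral entries are exactly those in block 1. The lattice $\Lambda \cap \bZ^{24}$ is the preimage of $C^\perp$, which consists of the words that have even weight in each block and satisfy $\sum u = 0$. After adding an element of this lattice, $\lambda$ has entries $\pm\frac12$ in block 1, entries $0$ or $1$ at $u=0$ in blocks 2 and 3, and zeros elsewhere. Since $(\lambda,\lambda) \geq 4$, both of those entries are 1.

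The involution $\mathbf{e}(\lambda/2)$ commutes with the lift of $-1$, so it lifts to $V^\natural$. It acts on $F^D$ as $J\ep_\delta$, for some choice of directions. It preserves the frame, so its lift generates a 2-group together with $G_0$. All choices of directions are conjugate under sign changes, which centralize $P$.
\end{proof}

\begin{prop} \label{prop:E64}
The algebra $E_{6,4}C_{2,1}A_{2,1}$ is an orbifold of $V^\natural$ by a 2-group.
\end{prop}
\begin{proof}
\emph{Step 1: a labeling of $\Omega$.} Let $Q = \bF_4^3$, viewed as an $\bF_2$-space with the quadratic form $q(x,y,z) = y\bar{y} + \Tr(x\bar{z})$ and polar form $B$. This form has minus type, with 27 nonzero singular vectors. A nonzero vector $v$ is non-orthogonal to 12 of them if $q(v) = 1$, and to 16 of them if $q(v) = 0$. Put $p_0 = (\omega,0,0)$. The space $p_0^\perp/p_0$ has five nonzero singular vectors. A nonzero vector in this space is non-orthogonal to two of them if it is nonsingular, and to four if it is singular.

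Define $\psi: \bF_4^2 \to Q$ and $\kappa: \bF_2^3 \to p_0^\perp$ by the following tables.
\[ \begin{array}{c|cccc}
\psi(x,y) & x = 0 & x = 1 & x = \omega & x = \bw \\ \hline
y = 0 & (1,\bw,\omega) & (1,0,0) & (\omega,0,\omega) & (\omega,0,0) \\
y = 1 & (\bw,0,0) & (0,0,\omega) & 0 & (1,\omega,\omega) \\
y = \omega & (\bw,\omega,\omega) & (\bw,\bw,\omega) & 0 & 0 \\
y = \bw & (1,1,\omega) & (\bw,1,\omega) & 0 & 0
\end{array} \]
\[ \begin{array}{c|cccccccc}
u_1u_2u_3 & 000 & 001 & 010 & 011 & 100 & 101 & 110 & 111 \\ \hline
\kappa(u) & (\bw,0,0) & p_0 & (1,1,\omega) & (1,\bw,\omega) & (0,0,\omega) & (1,\omega,\omega) & 0 & 0
\end{array} \]
For $c \in \{0,1\}$ put $w_c(u) = (c + u_1\omega, u_2 + u_3\omega) \in \bF_4^2$, and define $\ell: \Omega \to Q$ by
\[ \ell(u,\tau,1) = \kappa(u), \qquad \ell(u,\tau,2+c) = \psi(w_c(u)) + \tau \cdot (w_c(u),1). \]
One reads the following from the tables.
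\begin{enumerate}
\item On the union of blocks 2 and 3, $\ell$ takes each nonzero singular value once, and the value $0$ five times.
\item Modulo $p_0$, $\kappa$ takes each nonzero singular value once, and the value $0$ three times.
\item We have $\sum_u \kappa(u) = 0$, and $\sum_u \psi(w_c(u)) = p_0$ for each $c$.
\item For $i = 1,2,3$, both $\sum_u u_i\kappa(u)$ and $\sum_{u,c} u_i \psi(w_c(u))$ are equal to $(1,\omega,0)$, $(0,\omega,0)$, $(\omega,1,0)$, respectively.
\end{enumerate}
By (3), $\ell + \delta p_0$ is quadratic on each block. Its sum over the three blocks is $\tau\cdot(1,0,0)$ plus a function of $u$. By (3) and (4), this function is orthogonal to all affine functions on $\bF_2^3$, so it is affine. Therefore
\[ \beta_v = B(v, \ell + \delta p_0) \in P \quad \text{for all } v \in Q. \]

\emph{Step 2: a code and a signed permutation.} Let $\eta$ be block 1, viewed as a word. Let $E \subset P$ be the 7-dimensional code spanned by $\one$, $\eta$, and the $\beta_v$ for $v \in p_0^\perp$. By (1) and (2), $E$ is triply even and has no words of weight 8. Its words of weight 16 are $\eta$, $\beta_{p_0}$, $\one + \eta + \beta_{p_0}$, and the twenty words $\beta_v$ with $v$ nonsingular. The classes of coordinates in (F4) are as follows. Block 1 has one class of size 6 and five planes. The other blocks have one class of size 6, five pairs with labels $\{p, p + p_0\}$, and 16 single points.

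Fix a nonsingular $v_0 \notin p_0^\perp$, and let $\xi$ be the restriction of $B(v_0,\ell)$ to blocks 2 and 3. Then $|\xi| = 12$, and $|\xi\beta_{p_0}| = 6$ because $v_0 + p_0$ is singular. Moreover, $\xi$ contains exactly one point from each of the five pairs, and one from the class of size 6. Put
\[ s = J\ep_\delta\ep_{\beta_{v_0}} = J'\ep_\xi. \]
Here $J'$ again rotates each plane of block 1 by a right angle. By Lemma \ref{lem:rotation}, any holomorphic algebra containing $F^{\langle E, s \rangle}$ is an orbifold by a 2-group.

\emph{Step 3: an anomaly-free involution.} Let $W \in \cE(E)$. The rotation $J'$ is an inner automorphism of $F^E$, so it extends to $W$. The indicator function of the singular vectors in $Q$ has degree 2, so it is orthogonal to all cubic polynomials. Hence $\xi \in (E \cdot E)^\perp$, and $\ep_\xi$ lifts to $W$. We obtain a lift $\tilde s$ of $s$. Its square is trivial on $F^E$, so it acts on $W^\beta$ by a character $\chi(\beta) = \pm 1$.

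We claim that $\chi(\one + \eta) = 1$. Indeed, $|\xi|/2$ is even. Also, $J'^2$ acts on $W^{\one+\eta}$ by the parity of the number of factors $L(\frac12,\frac12)$ in block 1, and this number is even because the weights are integers. Thus $\chi(\eta) = \chi(\one)$, so there is a form $f \in \cQ_E$ with $(-1)^{f(\beta,\eta)} = \chi(\beta)$ for all $\beta$. Translating $W$ by $f$ multiplies the action of $J'^2$ on $W^\beta$ by $(-1)^{f(\beta,\eta)}$. By (F3), it does not change the square of the lift of $\ep_\xi$. We may therefore assume that $\tilde s^2 = 1$.

The lifts of $s$ differ by characters of $E$, so they are all involutions. The $s$-twisted Fock space of the fermions has lowest weight $\frac{8}{32} + \frac{12}{16} = 1$. By (O2), an irreducible $F^{\langle E,s\rangle}$-submodule containing a vector of weight 1 occurs in the twisted module for some lift of $s$. We choose $\tilde s$ to be this lift, which is anomaly-free.

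\emph{Step 4: the orbifold.} The algebra $W^0_1 = \fso(6)^2 \oplus \fso(2)^{10}$ has dimension 40. Let $v \in p_0^\perp$ be nonsingular. The nonzero words $B(v',\ell)$ have weight 12 or 16 on blocks 2 and 3, so $0$ and $\one + \beta_v$ are the only words of $E$ disjoint from $\beta_v$. By (F4), $\dim W^{\beta_v}_1 = 4$. Each of the other three words of weight 16 contributes dimension 0 or 8. The word $\beta_{p_0}$ contributes nothing, since $\tilde s^2$ would act on its weight one space by $(-1)^{6/2}$. Since $\dim W_1$ is divisible by 12, we conclude that $\dim W_1 = 120$.

The fixed points of $\tilde s$ in $W^0_1$ are $\fso(5) \oplus \fgl(3) \oplus \bC^5$, where $\bC^5$ comes from the five planes. The support of each $\beta_v$ as above contains two of these planes and two of the five pairs, and it avoids both classes of size 6. The generator of $\fso(2)$ for such a pair acts invertibly on $W_1^{\beta_v}$, and anticommutes with $\tilde s$. Hence $\tilde s$ fixes a subspace of dimension 2, with charges of the form $(\pm\frac12,\pm\frac12,0,0,0)$ under $\bC^5$. This gives 40 roots of norm $\frac12$ in a space of dimension 5, so they form a system of type $D_5$ at level 4. Therefore
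\[ W_1^{\tilde s} = D_{5,4} \oplus C_{2,1} \oplus A_{2,1} \oplus \bC, \]
which has dimension 64. By (O3), $(W/\tilde s)_1$ has dimension 96 or 72. The only algebra of either dimension that contains $D_{5,4} \oplus C_{2,1}$ is $E_{6,4}C_{2,1}A_{2,1}$.
\end{proof}

\section{Clock and shift matrices} \label{sect:clock}

For $n$ odd, put $\zeta_n = e^{2\pi i/n}$. We define $Z, X, R \in SU(n)$ on a basis indexed by $\bZ/n\bZ$ by
\[ Ze_j = \zeta_n^je_j, \qquad Xe_j = e_{j+1}, \qquad Re_j = \pm e_{-j}, \]
where the sign makes $\det R = 1$. Then $ZX = \zeta_n XZ$, and conjugation by $R$ inverts both $Z$ and $X$. Complex conjugation inverts $Z$ and fixes $X$.

In this section, $W$ is one of $A_{2,3}^6$, $A_{8,3}A_{2,1}^2$, $A_{4,5}^2$, $A_{6,7}$. The group $\prod_i SU(n_i)$ acts on $W$. The kernel $\cZ \subset \prod_i \bZ/n_i\bZ$ of this action is the quotient of the lattice $L$ of (O4) by the coroot lattice. The determinants of $L$ are $3^8$, $3^8$, $5^6$, $7^5$, respectively \cite{S93, H17}, so $\cZ$ has order $3^5$, $9$, $25$, $7$. We can then describe $\cZ$ as follows.
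\begin{itemize}
\item For $A_{4,5}^2$ and $A_{6,7}$, it is the whole center.
\item For $A_{2,3}^6$, it is a hyperplane $\mathbf{n}^\perp \subset \bF_3^6$. All entries of $\mathbf{n}$ are nonzero, since otherwise $L$ would contain a vector of norm 2, and $W$ would have a root of that norm. In particular, $\mathbf{n} \in \cZ$.
\item For $A_{8,3}A_{2,1}^2$, evenness of $L$ forces each $(a,b,c) \in \cZ$ to satisfy $b = c = 0$ if $3 \mid a$, and $bc \neq 0$ otherwise.
\end{itemize}
In every case, $\cZ$ contains an element $v$ whose entries are all units. For any such $v$, we have commuting automorphisms
\[ g = (Z,\ldots,Z), \qquad h = (X^{v_1},X^{v_2},\ldots) \]
of $W$. The automorphism $g$ is $\mathbf{e}(\sum_i \rho_i/n_i)$, where $\rho_i$ is the Weyl covector of the $i$th factor. It is anomaly-free, and $W/g \cong V_\Lambda$ \cite{ELMS}. Let $\nu \in Co_0$ be the image of $g^*$. Its fixed space is $\fh = W_1^g$, on which $h$ acts as a Coxeter element.

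We need some facts about $Co_0$ \cite{K85}. The fixed space of an element of order 3 has dimension $0$, $6$, $8$, or $12$. For order 5, the dimension is $0$, $4$, or $8$. The elements of order 9 have characteristic polynomials $\Phi_9^3\Phi_3^3$, $\Phi_9^3\Phi_3^2\Phi_1^2$, and $\Phi_9^3\Phi_3\Phi_1^4$, where $\Phi_k$ is the $k$th cyclotomic polynomial. There are no elements of order 25, 27, or 49.

\begin{prop} \label{prop:typeA}
Some lift $\hat\sigma$ of $h$ to $V_\Lambda$ satisfies the hypothesis of Lemma \ref{lem:leech}, and for $W = A_{8,3}A_{2,1}^2$, every lift does. Consequently, $A_{2,3}^6$, $A_{8,3}A_{2,1}^2$, $A_{4,5}^2$, and $A_{6,7}$ are orbifolds of $V^\natural$ by abelian groups.
\end{prop}
\begin{proof}
Let $\bar h \in Co_0$ be the image of a lift. It commutes with $\nu$, and it has prime power order.

If $W = A_{8,3}A_{2,1}^2$, then the characteristic polynomial of $\bar h$ on $\fh$ is $\Phi_9\Phi_3^3$. So $\bar h$ has order 9 and characteristic polynomial $\Phi_9^3\Phi_3^3$, i.e., Frame shape $9^3/1^3$.

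In the other cases, all $n_i$ are equal to a prime $p$, and both $\nu$ and $\bar h$ have order $p$. (If $p = 3$, then the factor $\Phi_3^6$ from $\fh$ rules out order 9 for $\bar h$.) Let $m_j$ be the multiplicity of $\zeta_p^{-j}$ as an eigenvalue of $\bar h$ on the $\zeta_p$-eigenspace of $\nu$. By Galois conjugation, the fixed space of $\bar h\nu^j$ has dimension $(p-1)m_j$. The sum of the $m_j$ is $6$, $4$, $3$ for $p = 3,5,7$, respectively. If $p$ is 5 or 7, then some $m_j$ must vanish. If $p = 3$, then the same is true, because each nonzero $m_j$ is at least 3. For this $j$, the element $\bar h\nu^j$ is fixed-point free of order $p$, as required.

We now apply Lemma \ref{lem:leech} to $H = \langle g^*, \hat\sigma \rangle$, noting that $V_\Lambda^H \subset W^g$. The resulting group $G$ is a central extension of a cyclic group, so it is abelian.
\end{proof}

\begin{lem} \label{lem:involution}
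Let $s$ be an anomaly-free involution of $W$ that inverts $g$, and let $\tilde s$ be a lift to $V_\Lambda$ of order 2.
\begin{enumerate}
\item If $s$ inverts $h$, then $W/s$ is a solvable orbifold.
\item If $s$ centralizes $h$, then exactly one lift of $h$ commutes with $\tilde s$. If this lift satisfies the hypothesis of Lemma \ref{lem:leech}, then $W/s$ is a solvable orbifold.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $g^*$ has odd order, and is inverted by $\tilde s$. Let $\hat\sigma$ be a lift of $h$. In the first case, $\tilde s\hat\sigma\tilde s = \hat\sigma^{-1}(g^*)^k$ for some $k$. Conjugating again shows that $(g^*)^{2k} = 1$. So $\tilde s$ inverts every lift, including the one from Proposition \ref{prop:typeA}. In the second case, $\tilde s\hat\sigma\tilde s = \hat\sigma(g^*)^k$, and $\hat\sigma(g^*)^j$ commutes with $\tilde s$ precisely when $(g^*)^{2j} = (g^*)^k$. In both cases, we apply Lemma \ref{lem:leech} to $H = \langle g^*, \hat\sigma, \tilde s \rangle$, noting that $V_\Lambda^H \subset W^s \subset W/s$.
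\end{proof}

\begin{prop} \label{prop:five}
The algebras $A_{5,3}D_{4,3}A_{1,1}^3$, $A_{5,6}C_{2,3}A_{1,2}$, $F_{4,6}A_{2,2}$, $D_{4,12}A_{2,6}$, and $C_{4,10}$ are solvable orbifolds.
\end{prop}
\begin{proof}
\emph{The case $A_{5,3}D_{4,3}A_{1,1}^3$.} On $W = A_{8,3}A_{2,1}^2$, take $s = (R,R,R)$. It inverts $g$ and $h$. It is conjugate to $\mathbf{e}(x)$ with $(x,x) = 3 + \frac12 + \frac12$, so it is anomaly-free. Its fixed-point algebra is $A_{4,3}A_{3,3}A_{1,1}^2 \oplus \bC^3$, which has dimension 48 and is not semisimple. By (O3), $(W/s)_1$ has dimension 72. It contains $A_4$ at level 3, so it is $A_{5,3}D_{4,3}A_{1,1}^3$.

For each of the other four algebras $Y$, we choose an inner involution $t = \mathbf{e}(x)$ of $Y$, and put $W = Y/t$ and $s = t^*$, so that $W/s \cong Y$. The data are as follows.
\[ \begin{array}{l|l|c|l}
Y & Y_1^t & (x,x) & W \\ \hline
A_{5,6}C_{2,3}A_{1,2} & A_{2,6}^2A_{1,3}^2 \oplus \bC^2 & 4 & A_{2,3}^6 \\
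F_{4,6}A_{2,2} & B_{4,6}A_{2,2} & 6 & A_{8,3}A_{2,1}^2 \\
D_{4,12}A_{2,6} & A_{1,12}^4A_{2,6} & 6 & A_{2,3}^6 \\
C_{4,10} & C_{2,10}^2 & 10 & A_{4,5}^2
\end{array} \]
In the last three rows, $2x$ is a coroot of a short root of $F_4$, a coroot of $D_4$, and a sum of two orthogonal coroots of long roots of $C_4$, respectively. By (O3), $W_1$ has dimension 48, 72, or 96 in the second row, and dimension 48 in the other rows. In the last three rows, the entry for $W$ is the only algebra of such a dimension in which $Y_1^t$ is the fixed-point algebra of an involution.

\emph{The case $A_{5,6}C_{2,3}A_{1,2}$.} The coweight lattice is integral and odd. The lattice $L$ has determinant $2^63^6$ \cite{H17}, so it is the even sublattice. Let $2x$ be the sum of the third fundamental coweight of $A_5$, a coroot of a long root of $C_2$, and the fundamental coweight of $A_1$. This is a characteristic vector of norm $9 + 6 + 1$, so $2x \in L$ and $x \in L^*$.

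The fixed-point algebra allows only $W \cong A_{2,3}^6$ or $W \cong Y$. Since $-x \in L^*$ and $(x,x)$ is even, (O4) shows that $Y(t)$ has nonzero vectors of integer weight and charge zero. So the Cartan subalgebra of $Y$ has a strictly larger commutant in $W$ than in $Y$. If $W \cong Y$, then it would also be a Cartan subalgebra of $W$, and the two commutants would have the same character. Hence $W \cong A_{2,3}^6$.

For suitable identifications of the factors with $SU(3)$, the involution $s$ acts as the permutation $(12)(34)$ followed by conjugation by $R$ in every factor. Since it preserves $\cZ$, this permutation fixes $\mathbf{n}$. Taking $v = \mathbf{n}$, we see that $s$ inverts $g$ and $h$, so Lemma \ref{lem:involution}(1) applies.

\emph{The case $F_{4,6}A_{2,2}$.} For suitable identifications, $s$ acts as complex conjugation followed by the interchange of the two copies of $SU(3)$. If $v = (a,b,c) \in \cZ$, then $\cZ$ also contains $v + s(v) = (0,b-c,c-b)$, so $b = c$. Thus $s$ inverts $g$ and centralizes $h$. Every lift of $h$ is suitable, so Lemma \ref{lem:involution}(2) applies.

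In the last two cases, $s$ will again invert $g$ and centralize $h$. We must choose $v$ so that the lift of $h$ commuting with $\tilde s$ has a fixed-point free image $\bar h$. Both $\tilde s$ and complex conjugation take the $\zeta_p$-eigenspace of $\nu$ to the $\zeta_p^{-1}$-eigenspace. The former preserves the eigenvalues of $\bar h$, and the latter inverts them. Hence $m_j = m_{-j}$.

\emph{The case $D_{4,12}A_{2,6}$.} Here $s$ acts as complex conjugation followed by the transposition $(12)$, so the first two entries of $\mathbf{n}$ agree. We may take $v$ to be $\mathbf{n}$, or the vector obtained from $\mathbf{n}$ by negating its last three entries. For either choice, $m_0 + 2m_1 = 6$ and $m_1 \in \{0,3\}$, so $m_0$ is 0 or 6. If $m_0 = 6$ for both, then the quotient of the two elements $\bar h$ has order 3 and a fixed space of dimension 18. This is impossible, so one choice has $m_0 = 0$.

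\emph{The case $C_{4,10}$.} Here $s$ acts as complex conjugation. Both $(X,1)$ and $(1,X)$ commute with $g$ and $s$. Their lifts commuting with $\tilde s$ generate a group of type $5^2$. Let $\bar h_1, \bar h_2$ be their images in $Co_0$. By the argument above, the four characters of this group on the $\zeta_5$-eigenspace of $\nu$ have the form $\chi_1^{\pm1}, \chi_2^{\pm1}$. Neither $\chi_i$ is trivial, since otherwise $\bar h_1$ would have a fixed space of dimension at least $4 + 8$. So each $\chi_i$ is trivial on at most one of the four elements $\bar h_1\bar h_2^k$, $1 \leq k \leq 4$. One of these elements is therefore fixed-point free, and we take $v = (1,k)$.
\end{proof}

\section{The complex Leech lattice} \label{sect:complex}

Let $\cT \subset \bF_3^4$ be the tetracode, spanned by $(1,1,1,0)$ and $(0,1,-1,1)$. It is self-dual, and invariant under cyclic permutations of the first three coordinates. We index twelve coordinates by $\{1,2,3,4\} \times \bF_3$. Let $\cG$ be the code consisting of the words
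\[ (i,x) \mapsto \epsilon_i r x^2 + k_ix + c_i, \qquad \epsilon = (1,1,-1,-1), \quad r \in \bF_3, \quad k \in \cT, \quad \textstyle\sum_i \epsilon_ic_i = r. \]
This code is self-dual of minimum weight 6, so it is the ternary Golay code. It contains $\one$. Put $\vartheta = \sqrt{-3}$, and give $\bC^{12}$ the norm $\frac29\sum|x_j|^2$. By \cite{CS}, we have
\[ \Lambda = \{ m\one + \vartheta c + 3z : m \in \{0,\pm1\},\ c \in \cG,\ z \in \bZ[\omega]^{12},\ \textstyle\sum z_j \equiv m \bmod \vartheta \}, \]
where words are lifted to $\{0,\pm1\}^{12}$. This lattice is preserved by the scalars $\pm\omega^k$, the diagonal matrices $(\omega^{c_j})$ for $c \in \cG$, and the permutation group $M_{11}$ of $\cG$.

Now divide the coordinates into any four triples $B_1,\ldots,B_4$, each identified with $\bF_3$. Let $C$ be the self-dual code of words that restrict to $k_ix + c_i$ on $B_i$, with $k \in \cT$ and $c_i$ arbitrary. Then
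\[ N = \vartheta C + 3\bZ[\omega]^{12} \]
is the Niemeier lattice with root system $E_6^4$. It has one $E_6$ on each triple, and $3\bZ[\omega]^{12}$ is a sublattice of type $A_2^{12}$. Since $\one \in C$, the lattice $N$ contains $K = \vartheta\Lambda$. The dual of $K$ is $K^* = \vartheta^{-1}\Lambda$.

For each of the lattices $\Lambda$, $N$, $K$, fix a lift $\mu$ of $-\omega$ to the lattice vertex operator algebra. All such lifts are conjugate under the torus, so we may assume that they agree on $V_K$. Since $1 + \omega$ is a unit, no nontrivial element of the torus commutes with $\mu$. Hence each $\bZ[\omega]$-linear isometry has exactly one lift that commutes with $\mu$, which we call its canonical lift. Canonical lifts are multiplicative, and compatible with restriction to $V_K$.

\begin{lem} \label{lem:eisenstein}
Let $H$ be a solvable group of $\bZ[\omega]$-linear isometries that preserve both $\Lambda$ and $N$. Let $\Gamma \subset \Aut V_N$ be generated by canonical lifts of elements of $H$, and by the $\mathbf{e}(y)$ for $y \in K^*$. Then every holomorphic algebra containing $V_N^\Gamma$ is a solvable orbifold.
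\end{lem}
\begin{proof}
We have $V_N^\Gamma \supset V_K^H$. Also, $V_K$ is the subalgebra of $V_\Lambda$ fixed by the toral group $K^*/\Lambda$. Both this group and the canonical lift of $H$ commute with the canonical lift $\hat\sigma$ of $\omega$. We apply Lemma \ref{lem:leech} to the group that they generate together with $\hat\sigma$.
\end{proof}

\begin{prop} \label{prop:E63}
The algebras $E_{6,3}G_{2,1}^3$ and $C_{5,3}G_{2,2}A_{1,1}$ are solvable orbifolds.
\end{prop}
\begin{proof}
Let $\pi \in M_{11}$ have cycle type $1^33^3$. Take $B_4$ to be its set of fixed points. Choose the other triples, with their identifications with $\bF_3$, so that $\pi$ permutes them cyclically. Then $\pi$ preserves $N$. Let $g$ and $\theta$ be the canonical lifts of $\omega\pi$ and $-1$. By Lemma \ref{lem:eisenstein}, it suffices to find both algebras as extensions of $V_N^{\langle g,\theta \rangle}$.

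Since $g$ has order 3 and commutes with $\theta$, it is a standard lift. The isometry $\omega\pi$ has a fixed space of real dimension 6, so the twisted modules for $g^{\pm1}$ have lowest weight 1. The fixed-point algebra of $g$ is $E_{6,3} \oplus A_{2,1}^3$, where $A_2^3$ lies in the fourth copy of $E_6$. By (O3), $W = V_N/g$ has a weight one space of dimension $24 + 408 - 312 = 120$. Hence $W = E_{6,3}G_{2,1}^3$, as in \cite{M13}.

The twisted modules for $\theta$ and $\theta g^{\pm1}$ have lowest weights $\frac32$ and $1$. By (O2), all modules for $V_N^{\langle g,\theta\rangle}$ have weights in $\frac16\bZ$. So a lift $s$ of $\theta$ to an involution of $W$ is anomaly-free. It acts on $E_{6,3}$ as a Chevalley involution, with fixed points $C_{4,3}$.

On the fourth copy of $E_6$, the element $\theta g$ acts as a lift of $-\omega$. Its nontrivial powers fix no roots, so their traces are $3,-3,-6,-3,3$. Hence $s$ fixes a subalgebra of dimension $(78-6)/6 = 12$ in $A_2^3$. Each copy of $G_2$ contains one copy of $A_2$. If $s$ fixed a copy of $G_2$ pointwise, then this dimension would be at least $8 + 6$. So $s$ fixes a subalgebra of dimension at most 20 in $G_2^3$. By (O3), we have $\dim (W/s)_1 \leq 24 + 3\cdot 56 - 120 = 72$. Since $(W/s)_1$ contains $C_4$ at level 3, it is $C_{5,3}G_{2,2}A_{1,1}$.
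\end{proof}

\begin{prop} \label{prop:E73}
The algebra $E_{7,3}A_{5,1}$ is a solvable orbifold.
\end{prop}
\begin{proof}
\emph{Step 1: a group of type $3^2$.} Consider the following four words of $\cG$, together with $\kappa = ab' - a'b$, where the products are coordinatewise. Within each group of three coordinates, the order is $x = 0,1,-1$.
\[ \begin{array}{c|rrr|rrr|rrr|rrr}
a & 1 & 1 & 1 & 1 & 1 & 1 & -1 & -1 & -1 & 0 & 0 & 0 \\
b & 1 & -1 & 0 & -1 & 0 & 1 & 0 & 1 & -1 & 0 & 0 & 0 \\
a' & 1 & -1 & -1 & 0 & 1 & 1 & -1 & 1 & 1 & 1 & 0 & 0 \\
b' & 0 & 1 & -1 & 0 & 1 & -1 & 0 & 1 & -1 & 0 & 0 & 0 \\ \hline
\kappa & -1 & 0 & -1 & 0 & 1 & 1 & 0 & 1 & -1 & 0 & 0 & 0
\end{array} \]
As polynomials, the words are
\[ a = (1,1,-1,0), \quad b = (x+1,x-1,x,0), \quad a' = (x^2+1,x^2,-x^2-1,1-x^2), \quad b' = (x,x,x,0). \]
Let $B_4$ be the last three coordinates. Divide the first nine into triples $B_1,B_2,B_3$ on each of which $\kappa$ takes every value once, and use $\kappa$ to identify these triples with $\bF_3$. Then $\kappa \in C$.

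The group $SU(3)^{12}$ acts on $V_N$, and a central element $(\omega^{z_j})$ acts trivially if $z \in C$. Put $w(k,l) = \omega^{-kl}X^kZ^l \in SU(3)$, so that
\[ w(k,l)w(k',l') = \omega^{kl'-k'l}w(k+k',l+l'). \]
Define $\gamma_1 = (w(a_j,b_j))_j$ and $\gamma_2 = (w(a'_j,b'_j))_j$. Since $\kappa \in C$, they generate a subgroup $\Gamma \cong 3^2$ of $\Aut V_N$. The element $\gamma_1^m\gamma_2^n$ acts as $(w(ma_j+na_j', mb_j+nb_j'))_j$. By the table, each nontrivial element of $\Gamma$ has exactly nine nontrivial components, each of which is conjugate to $Z$. It is therefore conjugate to $\mathbf{e}(y)$ with $(y,y) = 9\cdot\frac29 = 2$, so it is anomaly-free. By (O2), all $V_N^\Gamma$-modules have weights in $\frac13\bZ$.

We now check that $\Gamma$ lies in a group as in Lemma \ref{lem:eisenstein}, with $H$ the diagonal Golay group. We may identify each factor with $SU(3)$ so that $X$ acts on the Cartan subalgebra as $\omega$. We may take $\mu$ to be the product of $(X,\ldots,X)$ and a lift of $-1$ that induces complex conjugation. For $c \in \cG$, the element $(X^{c_j})$ commutes with $\mu$, so it is the canonical lift of the diagonal matrix $(\omega^{c_j})$. The element $(Z^{c_j})$ is $\mathbf{e}(y)$, where $y$ is a unit multiple of $c$, and $y \in K^*$ because $\vartheta c \in \Lambda$. Finally, a central element $(\omega^{z_j})$ is $\mathbf{e}(\pm\vartheta z)$, and $\vartheta z \in K^*$ if $\sum z_j \equiv 0 \pmod 3$. This holds for $z = ab$ and $z = a'b'$, because $\cG$ is self-dual. It therefore suffices to find $E_{7,3}A_{5,1}$ as an extension of $V_N^\Gamma$.

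\emph{Step 2: the orbifold by $\gamma_1$.} Under $SU(3)^3$, the algebra $E_6$ is the sum of the three adjoint representations, the tensor product of the three standard representations, and its dual. So $\gamma_1$ has trace $-3$ on each of the first three copies of $E_6$, and fixes a subalgebra $A_2^3$ in each. It acts trivially on the fourth copy.

After conjugation, $\gamma_1 = \mathbf{e}(y_1,y_2,y_3,0)$. The minimal norm in $y_i + E_6^*$ is $\frac23$. Each of the three cosets of $E_6$ in this set has three vectors of this norm. These are the weights of a 3-dimensional representation of one of the three fixed copies of $A_2$, and different cosets use different copies. The vectors of norm 2 in $(y_1,y_2,y_3,0) + N$ thus form three sets of 27, indexed by the multiples of the glue word $(1,1,1,0)$. Each set, with its negative, joins one $A_2$ from each of the first three copies of $E_6$ into a new copy of $E_6$. Hence $W = V_N/\gamma_1$ again has weight one algebra $E_{6,1}^4$. It consists of three new copies and the old fourth copy.

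\emph{Step 3: the orbifold by $\gamma_2$.} For $i \leq 3$, the commutator of $\gamma_1$ and $\gamma_2$ in the simply connected group of the $i$th old $E_6$ is the central element given by $\pm\kappa|_{B_i}$. This element is nontrivial. If $\gamma_2$ preserved each of the three copies of $A_2$ fixed by $\gamma_1$, then it would act on them by inner automorphisms. Then $\gamma_1$ and $\gamma_2$ would fix a common Cartan subalgebra, so they would commute. Therefore $\gamma_2$ permutes these copies of $A_2$ cyclically, and a lift $\tilde\gamma_2$ to $W$ permutes the three new copies of $E_6$ cyclically.

The $\tilde\gamma_2$-twisted module has weights in $\frac13\bZ$, by Step 1. By (O1), $\tilde\gamma_2$ has order 3 and is anomaly-free. On the fourth copy of $E_6$, it acts as $(X,1,1)$. This is conjugate to $\mathbf{e}(\alpha/3)$ for a root $\alpha$, so it fixes $A_5 \oplus \bC$. Thus
\[ W_1^{\tilde\gamma_2} = E_{6,3} \oplus A_{5,1} \oplus \bC, \]
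which has dimension 114. By (O3), $\dim (W/\tilde\gamma_2)_1 \leq 24 + 456 - 312 = 168$. The only algebra of dimension at most 168 that contains $E_{6,3} \oplus A_{5,1}$ is $E_{7,3}A_{5,1}$. Since $W/\tilde\gamma_2$ contains $V_N^\Gamma$, we are done.
\end{proof}

\section{Solvable orbifolds of Moonshine} \label{sect:main}

\begin{thm} \label{thm:main}
Let $W$ be a holomorphic vertex operator algebra of central charge 24.
\begin{enumerate}
\item $W$ is an orbifold of $V^\natural$ by a solvable subgroup of $\bM$ if and only if $W_1 \neq 0$ or $W \cong V^\natural$. There are exactly 71 such algebras.
\item $W$ is an orbifold of $V^\natural$ by a 2-subgroup of $\bM$ if and only if it is one of the 71 algebras, and the level of each simple ideal of $W_1$ is a power of 2. There are exactly 57 such algebras.
\end{enumerate}
\end{thm}
\begin{proof}
The 56 framed algebras are covered by Corollary \ref{cor:framed}. The other 15 are listed in the Appendix, and are covered by Propositions \ref{prop:D}, \ref{prop:E64}, \ref{prop:typeA}, \ref{prop:five}, \ref{prop:E63}, and \ref{prop:E73}. So all 71 algebras are solvable orbifolds.

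Conversely, let $W$ be an orbifold by a solvable group $G$. We show that it is one of the 71, by induction on $|G|$. By Lemma \ref{lem:chain}, we may assume that $W \cong W'/s$, where $W'$ is one of the 71 and $s$ has prime order. We may also assume that $W_1 = 0$, so that $s$ fixes no nonzero vector in $W'_1$. A finite order automorphism of a nonzero semisimple Lie algebra always has nonzero fixed vectors, so $W'$ is $V^\natural$ or $V_\Lambda$. If $W' \cong V^\natural$, then $s$ is Fricke by \cite{C17}, and $W \cong V^\natural$ by Theorem 1 of \cite{PPV17}. If $W' \cong V_\Lambda$, then $s$ is fixed-point free and has no massless states in the sense of \cite{C17}, so $W \cong V^\natural$ by the main theorem of that paper. This proves (1).

The algebras whose levels are powers of 2 are the 56 framed algebras and $E_{6,4}C_{2,1}A_{2,1}$ \cite{LS15}. They are orbifolds by 2-groups, by Corollary \ref{cor:framed} and Proposition \ref{prop:E64}. By Lemma \ref{lem:chain}, it remains to show that the set of the other 14 algebras is closed under orbifolds by involutions.

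Let $W$ be one of these 14, and let $t$ be an anomaly-free involution. The algebra $W_1$ has a simple ideal of rank at least 2 whose level is divisible by an odd prime. So $W_1^t$ has a simple ideal whose level is divisible by that prime. Now $W_1^t$ is also the fixed-point algebra of $t^*$ in $(W/t)_1$. The simple ideals in the fixed-point algebra of an involution of a simple Lie algebra have Dynkin index 1, 2, or 4, except in type $G_2$. Type $G_2$ occurs only among the 14, and interchanging two simple ideals doubles the level. Hence $W/t$ is again one of the 14.
\end{proof}

\begin{cor}
The vertex operator algebra $(V^\natural)^{\bM}$ is isomorphic to a conformal subalgebra of each of the 71 algebras.
\end{cor}
\begin{proof}
It is contained in $(V^\natural)^G$ for every $G \subset \bM$.
\end{proof}

By a recent theorem of Riesen \cite{R26}, $(V^\natural)^{\bM}$ is strongly rational. Thus the whole of Schellekens's list consists of holomorphic extensions of this one strongly rational algebra. We end with two questions that we cannot answer.
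\begin{enumerate}
\item Are these the only holomorphic extensions of $(V^\natural)^{\bM}$? Equivalently, if an orbifold of $V^\natural$ by a non-solvable group has no weight one space, is it isomorphic to $V^\natural$?
\item Which of the 71 algebras are orbifolds by abelian groups? The proof of Corollary \ref{cor:framed} gives the 53 framed algebras that do not require $D^{ex}$, and Proposition \ref{prop:typeA} gives four more.
\end{enumerate}

\section{Appendix} \label{sect:appendix}

The first table lists the 15 algebras that are not framed. For each, we give the primes dividing the order of the subgroup of $\bM$ that we used, and the location of the construction.

\begin{center}
\begin{tabular}{l|c|l}
algebra & primes & Proposition \\ \hline
$E_{6,4}C_{2,1}A_{2,1}$ & 2 & \ref{prop:E64} \\
$A_{2,3}^6$, \ $A_{8,3}A_{2,1}^2$ & 3 & \ref{prop:typeA} \\
$E_{6,3}G_{2,1}^3$ & 3 & \ref{prop:E63} \\
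$E_{7,3}A_{5,1}$ & 3 & \ref{prop:E73} \\
$A_{4,5}^2$ & 5 & \ref{prop:typeA} \\
$A_{6,7}$ & 7 & \ref{prop:typeA} \\
$D_{7,3}A_{3,1}G_{2,1}$ & 2, 3 & \ref{prop:D} \\
$A_{5,3}D_{4,3}A_{1,1}^3$, \ $A_{5,6}C_{2,3}A_{1,2}$, \ $F_{4,6}A_{2,2}$, \ $D_{4,12}A_{2,6}$ & 2, 3 & \ref{prop:five} \\
$C_{5,3}G_{2,2}A_{1,1}$ & 2, 3 & \ref{prop:E63} \\
$D_{6,5}A_{1,1}^2$ & 2, 5 & \ref{prop:D} \\
$C_{4,10}$ & 2, 5 & \ref{prop:five}
\end{tabular}
\end{center}

The second table gives the entries of Schellekens's list \cite{S93} in the dimensions that arise most often in our identifications.

\begin{center}
\begin{tabular}{r|l}
$\dim W_1$ & $W_1$ \\ \hline
48 & $A_{1,2}^{16}$, \ $A_{2,3}^6$, \ $A_{3,4}^3A_{1,2}$, \ $A_{4,5}^2$, \ $A_{5,6}C_{2,3}A_{1,2}$, \ $A_{6,7}$, \ $D_{5,8}A_{1,2}$ \\
72 & $A_{1,1}^{24}$, \ $A_{3,2}^4A_{1,1}^4$, \ $A_{5,3}D_{4,3}A_{1,1}^3$, \ $A_{7,4}A_{1,1}^3$, \ $C_{5,3}G_{2,2}A_{1,1}$, \ $D_{5,4}C_{3,2}A_{1,1}^2$, \ $D_{6,5}A_{1,1}^2$ \\
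96 & $A_{2,1}^{12}$, \ $A_{5,2}^2C_{2,1}A_{2,1}^2$, \ $A_{8,3}A_{2,1}^2$, \ $D_{4,2}^2C_{2,1}^4$, \ $E_{6,4}C_{2,1}A_{2,1}$ \\
120 & $A_{3,1}^8$, \ $A_{7,2}C_{3,1}^2A_{3,1}$, \ $C_{7,2}A_{3,1}$, \ $D_{5,2}^2A_{3,1}^2$, \ $D_{7,3}A_{3,1}G_{2,1}$, \ $E_{6,3}G_{2,1}^3$ \\
168 & $A_{5,1}^4D_{4,1}$, \ $D_{4,1}^6$, \ $E_{6,2}C_{5,1}A_{5,1}$, \ $E_{7,3}A_{5,1}$
\end{tabular}
\end{center}

\end{document}
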